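\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\QZ}{\Q_{p}/\Z_{p}}
\newcommand{\Zinv}{\Z[\tfrac{1}{p}]}
\newcommand{\m}{\mathbf{m}}
\newcommand{\qf}{\hat{q}}
\newcommand{\ptors}{[p^{\infty}]}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spec}{spec}

\begin{document}

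\title[Teichm\"uller points and the Tate group]{Teichm\"uller points
and the universal property of the Tate group of a formal group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be the universal lift of a formal group of height $n$, over
the Lubin--Tate ring $E_{n}$. In their study of the free loop space,
Ando and Morava attached to $F$ a $p$-divisible group of height $n+1$
over $E_{n}(B\T)$, and showed that it is the universal lift of its
special fiber. We prove this without sheaves, $\Ext$ groups, or the
structure theory of $p$-divisible groups. Every component of a lift is
a formal line, by a factorization of polynomials, and the Teichm\"uller
points of these lines determine the lift.
\end{abstract}

\maketitle

\begin{quote}
\emph{Simplify, simplify.}

\hfill ---H. D. Thoreau, \emph{Walden}
\end{quote}

\section{Introduction}

Let $\T$ be the circle group, and let $E$ be an even periodic
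cohomology theory with formal group law $F$. Then
$E(B\T)=E\psb{\qf}$, and the Euler class $\qf$ generates a cyclic
group of points of $F$. Ando and Morava \cite{AM} observed that
Witten's fixed-point formula on the free loop space has the shape of a
Riemann--Roch formula for the quotient $F/(\qf)$. They accounted for
the rise in chromatic height in Witten's work by modelling the
$p$-power torsion of this quotient with a $p$-divisible group
$\Tate(F)\ptors$. Their main theorem \cite[Theorem 5.3.4]{AM} concerns
the Lubin--Tate theory $E_{n}$ of a formal group $\Gamma^{0}$ of
height $n$. It says that $E_{n}(B\T)$ pro-represents the lifts of
\[
   \Gamma=\Gamma^{0}\times\QZ ,
\]
and that $\Tate(F)\ptors$ is the universal lift.

This is a theorem of Serre--Tate type, and the proofs of such theorems
known to us follow a common plan; besides \cite{AM}, see
\cite[Appendix]{Messing}, \cite[\S 4]{Drinfeld} and
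\cite[\S 2]{Katz}. Given a lift $H$ over an Artin ring $T$, one
\begin{enumerate}
\item forms the connected--\'etale sequence of $H$, and identifies the
quotient by the rigidity of \'etale groups;
\item recognizes the connected part as a formal group $F$, by Tate's
equivalence of categories \cite[\S 2.2]{Tate}; and
\item computes $\Ext[\QZ,F]$ in a category of sheaves or of formal
group schemes.
\end{enumerate}
In \cite{AM} the third step uses a long exact sequence, together with
the vanishing of $\Ext[\Q,F]$, which is ascribed to the nilpotence of
$p$. That step is brief, but it has a further input. Multiplication by
$p$ is an isogeny of $F$, and is nilpotent only on groups of points
such as $F(T)$. To exploit this one must know that the components of
the extension have $T$-valued points. For $H$ this is a case of the
formal smoothness of $p$-divisible groups \cite[II.3.3.13]{Messing}.

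We replace the three steps, and the appeal to formal smoothness, by
two short lemmas. The first (\ref{le:line}) shows, from the definition
of a $p$-divisible group, that every component of $H$ is a formal
line. This supplies the formal group and the points at the same time.
The second (\ref{le:teich}) is a statement about the abstract abelian
group $H(T)$: there is exactly one homomorphism
$s\colon\Zinv\to H(T)$ lifting the projection to $\QZ$. The parameter
of $H$ is then $-s(1)$, and the isomorphism from the Tate group to $H$
is
\[
   (y,b)\mapsto y+s(b).
\]
Apart from Nakayama's lemma and Weierstrass preparation, we quote only
the theorem of Lubin and Tate, which defines the ring $E_{n}$ in the
statement and concerns $\Gamma^{0}$ alone. The argument also shows
that the isomorphism is unique.

The closest earlier argument is that of Katz, and the second lemma is
not new. Lifting a point and multiplying by a large power of $p$ is
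Teichm\"uller's device, used in this subject by Drinfeld
\cite[\S 1.1]{Katz}. For ordinary abelian schemes it gives Katz's
formula for the Serre--Tate parameter \cite[\S 2]{Katz}, and it
underlies the rigidity of the universal cover in \cite[\S 3.1]{SW}.
The Tate group comes from \cite[\S 8.7]{KM} and \cite{AM}; see
\cite{Stapleton,Howe} for later uses. Lifting a coordinate from the
residue field is part of Tate's treatment of connected groups. Our
contribution is to notice that in dimension one this last idea and a
division of polynomials handle all the components at once, after which
none of the general theory is needed.

\subsection{Conventions}\label{sec:conventions}

Fix an algebraically closed field $k$ of characteristic $p>0$. A
\emph{base ring} is a complete noetherian local ring $S$ with residue
field $k$, and $\m_{S}$ is its maximal ideal. Maps of base rings
induce the identity on $k$. A \emph{test ring} is an Artinian base
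ring. We identify $\QZ$ with $\Zinv/\Z$.

A $p$-divisible group $H$ of height $h$ over a base ring $B$ is a
sequence of finite free commutative group schemes $H[p^{r}]$ of rank
$p^{hr}$, each of which is the kernel of $p^{r}$ on the next. We put
$H(S)=\bigcup_{r}H[p^{r}](S)$. A finite $B$-scheme is a disjoint union
of spectra of base rings, and these are test rings if $B$ is one. So
by Yoneda's lemma a homomorphism of $p$-divisible groups over a test
ring $T$ is the same thing as a natural homomorphism of their groups
of points in test $T$-algebras $S$. Likewise a natural map
$\m_{S}\times\m_{S}\to\m_{S}$ is given by a power series, as one sees
by taking $S=T[x,y]/(x,y)^{j}$; and similarly in one variable.

If $G$ is a (commutative, one-dimensional) formal group law, then
$G(S)$ is the set $\m_{S}$ with the addition given by $G$. Since
$[p](y)\equiv py \bmod y^{2}$ and $p\in\m_{S}$, we have
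$[p](\m_{S}^{i})\subset\m_{S}^{i+1}$ for $i\geq1$. Hence
\begin{equation}\label{eq:kill}
   p^{N}G(S)=0\quad\text{if}\quad \m_{S}^{N}=0 .
\end{equation}
In particular $G$ and $G\ptors$ have the same points in test rings,
and there we shall not distinguish them. The height of $G$ means the
height of its reduction $G_{k}$.

\section{The Tate group}

\subsection{A model for the quotient by a cyclic subgroup}

Let $G$ be a formal group law of finite height $n$ over a base ring
$B$, and let $q\in G(B)$. For a base ring $S$ over $B$, set
\[
   \Tate(G,q)(S)=\bigl(G(S)\times\Q\bigr)\big/\,\Z\cdot(q,1).
\]
Every class contains a unique pair $(y,a)$ with $0\leq a<1$. The group
$\Tate(F)$ of \cite[\S 5.1]{AM} is $\Tate(F,\qf)$, over
$B=E\psb{\qf}$.

\begin{Proposition}\label{pr:pdiv}
The group $\Tate(G,q)\ptors$ is $p$-divisible of height $n+1$, and is
an extension of $\QZ$ by $G\ptors$. Its formation commutes with base
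change, and its special fiber is $G_{k}\times\QZ$.
\end{Proposition}

\begin{proof}
The class of $(y,a)$ is killed by $p^{r}$ just when $j=p^{r}a$ is an
integer and $[p^{r}](y)=[j](q)$. So the $p^{r}$-torsion is represented
by
\[
   \coprod_{0\leq j<p^{r}}\spec B\psb{y}/\bigl([p^{r}](y)-[j](q)\bigr).
\]
Modulo $\m_{B}$ each of these series is a unit times $y^{p^{nr}}$, so
by Weierstrass preparation each ring is free of rank $p^{nr}$. The
total rank is therefore $p^{(n+1)r}$, and the projection to
$p^{-r}\Z/\Z$ is faithfully flat with kernel $G[p^{r}]$. Base change
is clear from the definition, and over $k$ we have $q=0$.
\end{proof}

\begin{Remark}
Suppose that $q$ has infinite order in $G(S)$. The class of $y$ in
$G(S)/(q)$ is torsion just when $[N](y)=[j](q)$ for some integers
$N>0$ and $j$. The ratio $j/N$ is then determined by $y$, and
$(y,j/N)$ is the only torsion point of $\Tate(G,q)(S)$ over that
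class. Thus the two groups have the same torsion
\cite[Proposition 5.1.2]{AM}.
\end{Remark}

\section{The points of a lift}

\subsection{The components}

Fix a formal group law $\Gamma^{0}$ of finite height $n\geq1$ over
$k$, and put $\Gamma=\Gamma^{0}\times\QZ$.

\begin{Definition}
A \emph{lift} of $\Gamma$ to a test ring $T$ is a $p$-divisible group
$H$ over $T$ with an isomorphism $\delta\colon H_{k}\cong\Gamma$.
Isomorphisms of lifts are required to respect $\delta$. A lift of
$\Gamma^{0}$ is a group law reducing to $\Gamma^{0}$, and an
isomorphism of these is required to reduce to the identity.
\end{Definition}

Let $H$ be a lift of $\Gamma$ to $T$, and write $\m=\m_{T}$. For a
test $T$-algebra $S$, let $H^{a}(S)$ be the fiber over $a$ of the
reduction map
\[
   H(S)\to H(k)=\Gamma(k)=\QZ .
\]
When $\m S=0$, the isomorphism $\delta$ identifies $H^{a}(S)$ with
$\Gamma^{0}(S)=\m_{S}$.

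\begin{Lemma}\label{le:line}
For each $a\in\QZ$ there is a bijection $H^{a}(S)\cong\m_{S}$, natural
in the test $T$-algebra $S$, which agrees with $\delta$ when $\m S=0$.
\end{Lemma}

\begin{proof}
For $r$ with $p^{r}a=0$, let $A_{r}$ be the local ring of $H[p^{r}]$
at $a$, so that $H^{a}(S)=\bigcup_{r}\Hom_{T}(A_{r},S)$. It is free
over $T$, being a direct factor of a finite free algebra, and $\delta$
gives
\[
   A_{r}/\m A_{r}=k[x]/(x^{d_{r}}),\qquad d_{r}=p^{nr}.
\]
The maps $A_{r+1}\to A_{r}$ are onto, and hence so are the maps
$\m A_{r+1}\to\m A_{r}$. We may therefore lift $x$ to all the $A_{r}$
compatibly. By Nakayama's lemma $1,x,\dots,x^{d_{r}-1}$ is a basis of
$A_{r}$, so $A_{r}=T[x]/(f_{r})$ with $f_{r}$ monic and
$f_{r}\equiv x^{d_{r}}\bmod\m$. Thus $x$ identifies $H^{a}(S)$ with
the set of $y\in\m_{S}$ which are roots of some $f_{r}$.

Since $f_{r+1}$ vanishes in $A_{r}$, we have
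\[
   f_{r+1}=f_{r}\,g_{r},\qquad g_{r}\equiv x^{d_{r+1}-d_{r}}\bmod\m .
\]
As $d_{r+1}>d_{r}$, each $g_{r}$ maps $\m_{S}$ into itself. But
$\m_{S}$ is nilpotent, so every $y\in\m_{S}$ is a root of $f_{r}$ for
large $r$.
\end{proof}

In particular \emph{each $H^{a}(T)$ is nonempty}. For $a=0$, subtract
from $x$ its value at the origin, which lies in $\m$. The addition of
$H^{0}$ is then given by a formal group law, so \emph{$H^{0}$ is a
lift of $\Gamma^{0}$}.

\subsection{Teichm\"uller points}

For $b\in\Zinv$ we write $H^{b}$ for the component indexed by the
class of $b$.

\begin{Lemma}\label{le:teich}
There is a unique homomorphism $s\colon\Zinv\to H(T)$ such that
$s(b)\in H^{b}(T)$ for all $b$.
\end{Lemma}

\begin{proof}
Choose $N$ with $\m^{N}=0$, and put $s(b)=p^{N}h$, where $h$ is any
element of the nonempty set $H^{b/p^{N}}(T)$. Two choices of $h$
differ by an element of $H^{0}(T)$, which $p^{N}$ kills by
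\eqref{eq:kill}, so $s$ is well defined. It is additive, because the
sum of choices for $b$ and $b'$ is a choice for $b+b'$. If $s'$ is
another such homomorphism, then $s'(b)=p^{N}s'(b/p^{N})=s(b)$.
\end{proof}

\begin{Definition}
The \emph{parameter} of $H$ is the point $q(H)=-s(1)$ of $H^{0}(T)$.
\end{Definition}

\section{The universal property}

\subsection{Maps out of the Tate group}

Let $G$ be a lift of $\Gamma^{0}$ to $T$, and let $q\in G(T)$. By
Proposition \ref{pr:pdiv}, $\Tate(G,q)\ptors$ is a lift of $\Gamma$
with identity component $G$.

\begin{Proposition}\label{pr:maps}
Let $H$ be a lift of $\Gamma$ to $T$. Restriction to identity
components is a bijection from the isomorphisms of lifts
$\Tate(G,q)\ptors\to H$ to the isomorphisms of lifts
$\phi\colon G\to H^{0}$ such that $\phi(q)=q(H)$.
\end{Proposition}

\begin{proof}
For a test $T$-algebra $S$, \eqref{eq:kill} gives
\[
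   \Tate(G,q)\ptors(S)=\bigl(G(S)\times\Zinv\bigr)\big/\,\Z\cdot(q,1).
\]
So the homomorphisms to $H$ which preserve the index of each component
are exactly the maps
\[
   \Phi(y,b)=\phi(y)+\sigma(b),
\]
where $\phi\colon G\to H^{0}$ and $\sigma\colon\Zinv\to H(T)$ are
homomorphisms, $\sigma(b)\in H^{b}(T)$, and $\phi(q)+\sigma(1)=0$.
Lemma \ref{le:teich} forces $\sigma=s$, and the last condition becomes
$\phi(q)=q(H)$.

On the component of $b$, the map $\Phi$ is $\phi$ followed by
translation by $s(b)$, so $\Phi$ is an isomorphism if and only if
$\phi$ is. Since $s(b)$ reduces to $(0,b)\in\Gamma(k)$, the reduction
of $\Phi$ is $\phi_{k}\times\mathrm{id}$. So $\Phi$ respects $\delta$
if and only if $\phi_{k}$ is the identity.
\end{proof}

\subsection{The universal lift}

Lubin and Tate \cite[Theorem 3.1]{LT} construct a group law $F$ over
$E_{n}=W(k)\psb{u_{1},\dots,u_{n-1}}$, reducing to $\Gamma^{0}$, with
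the following property. For every lift $G$ of $\Gamma^{0}$ to a test
ring $T$, there is a unique pair consisting of a map
$f\colon E_{n}\to T$ and an isomorphism of lifts $f_{*}F\to G$. As in
\cite{AM}, a generator of the character group of $\T$ and the complex
orientation identify $R=E_{n}(B\T)$ with $E_{n}\psb{\qf}$.

\begin{Theorem}[Ando--Morava]\label{th:main}
For every lift $H$ of $\Gamma$ to a test ring $T$, there is a unique
pair consisting of a map $R\to T$ and an isomorphism of lifts
\[
   \Tate(F)\ptors_{T}\cong H .
\]
In particular $E_{n}(B\T)$ pro-represents the functor of isomorphism
classes of lifts of $\Gamma$, and $\Tate(F)\ptors$ is the universal
lift.
\end{Theorem}

\begin{proof}
A map $R\to T$ amounts to a map $f\colon E_{n}\to T$ and an element
$q\in\m$, and it carries $\Tate(F)\ptors$ to $\Tate(f_{*}F,q)\ptors$.
By Proposition \ref{pr:maps}, an isomorphism of lifts from this group
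to $H$ amounts to an isomorphism of lifts
$\phi\colon f_{*}F\to H^{0}$ with $\phi(q)=q(H)$. There is exactly one
pair $(f,\phi)$, by the defining property of $E_{n}$. There is then
exactly one $q$, namely $\phi^{-1}(q(H))$.
\end{proof}

\subsection{The universal extension}

The classification of extensions, which is the input to the proof in
\cite{AM}, comes out here as a consequence.

\begin{Corollary}
Let $F$ be a group law of finite height over a base ring $E$, and let
$T$ be a test $E$-algebra. Every extension of $p$-divisible groups
\[
   0\to F_{T}\to H\to\QZ\to0
\]
is isomorphic to $\Tate(F_{T},q)\ptors$ for a unique $q\in F(T)$, by a
unique isomorphism of extensions. Thus $\Tate(F)\ptors$, over
$E\psb{\qf}$, is the universal such extension.
\end{Corollary}

\begin{proof}
Since $k$ is algebraically closed and $F(k)=0$, the map $H(k)\to\QZ$
is bijective. Its inverse splits $H_{k}$, and makes $H$ a lift of
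$F_{k}\times\QZ$ with $H^{0}=F_{T}$. An isomorphism of extensions is
then an isomorphism of lifts which is the identity on $F_{T}$. Apply
Proposition \ref{pr:maps} with $\phi=\mathrm{id}$.
\end{proof}

\begin{Example}
Take $T=k[\epsilon]/(\epsilon^{2})$ and
$H=\Tate(\Gamma^{0}_{T},\epsilon)\ptors$. The component of $H[p]$ over
$1/p$ is defined by $[p](y)=\epsilon$, and has no $T$-valued point.
The component of $H[p^{2}]$ over $1/p$ is defined by
$[p^{2}](y)=[p](\epsilon)=0$, and every $y\in\m$ is a solution. So it
is necessary to let $r$ grow in Lemma \ref{le:line}.
\end{Example}

\section{Concluding remarks}

The argument applies to a torus of any rank, with character group
$\Lambda$. Replace $\Z$ by $\Lambda$, replace $\Zinv$ by
$\Lambda\otimes\Zinv$, and replace the point $q$ by a homomorphism
$\Lambda\to G(T)$. The same proofs show that the $E_{n}$-cohomology of
the classifying space pro-represents the lifts of
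$\Gamma^{0}\times(\Lambda\otimes\QZ)$. On the other hand, our proof of
Lemma \ref{le:line} depends on $\Gamma^{0}$ having dimension one, and
does not replace Messing's theorem in higher dimensions.

The topological results of \cite{AM} are independent of Theorem
\ref{th:main}, and we have nothing to add to their proofs. Both the
agreement of the fixed-point and Riemann--Roch formulae and the Thom
isomorphism for the prospectrum are read off there from the Euler
classes
\[
   e\Bigl(\bigoplus_{0<|l|\leq m}V\otimes\C(l)\Bigr)
   =\prod_{j}\prod_{0<|l|\leq m}\bigl(x_{j}+_{F}[l](\qf)\bigr),
\]
where the $x_{j}$ are the Chern roots of a complex vector bundle $V$
and $\C(l)$ is the character of weight $l$.

\end{document}
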